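# A Short Proof of Luo's Characterization of Intersection Number Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that a function on the simple loops of a compact orientable surface comes from a measured lamination exactly when it satisfies two max-plus equations on every one-holed torus and four-holed sphere in the surface. We give a short proof. On those two surfaces the lamination is found by the intermediate value theorem. In general, each pants decomposition provides a candidate lamination, and a lemma on convex sequences shows that all the candidates coincide.

Table of contents:

§1. Introduction
§2. Pants Decompositions and Coordinates
§3. The One-holed Torus and the Four-holed Sphere
§4. Reduction to Level Two
§5. The Five-holed Sphere and the Two-holed Torus
§6. Proof of Theorem 1
References

## §1. Introduction

Let $\Sigma=\Sigma_{g,r}$ be a compact connected orientable surface of genus $g$ with $r$ boundary components and negative Euler number. Its *level* is $3g-3+r$. Write $\mathcal S(\Sigma)$ for the set of isotopy classes of simple loops that are not null-homotopic, and $\mathcal S'(\Sigma)$ for those that are also not boundary parallel. A *curve system* is a finite disjoint union of essential proper arcs and loops from $\mathcal S'(\Sigma)$. Geometric intersection number with a curve system $\delta$ defines a function $I_\delta=I(\delta,\cdot)$ on $\mathcal S(\Sigma)$.

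A function on $\mathcal S(\Sigma)$ is *geometric* if it is a pointwise limit of positive multiples of functions $I_\delta$. Equivalently, it is the intersection function of a measured lamination, whose leaves may end on $\partial\Sigma$. We call a function *locally geometric* if its restriction to every incompressible subsurface homeomorphic to $\Sigma_{1,1}$ or $\Sigma_{0,4}$ is geometric.

**Theorem 1** (Luo [Lu1]). *A function $f:\mathcal S(\Sigma)\to\mathbf R_{\ge0}$ is geometric if and only if it is locally geometric. On $\Sigma_{1,1}$ and $\Sigma_{0,4}$, the geometric functions are characterized by the two homogeneous equations of Theorem 2.*

The assumption $f\ge0$ matters for the first assertion only when $\Sigma=\Sigma_{0,3}$. On any other surface it follows from being locally geometric.

To state the equations, let $\Sigma$ have level one. Put $k=1$ for $\Sigma_{1,1}$ and $k=2$ for $\Sigma_{0,4}$. Two classes in $\mathcal S'(\Sigma)$ are *neighbours* if their intersection number is $k$. Three mutual neighbours form a *triangle*.

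On $\Sigma_{0,4}$, with boundary components $\partial_1,\dots,\partial_4$, each $\alpha\in\mathcal S'$ separates a pair $\partial_i,\partial_j$ from the other pair $\partial_l,\partial_m$. Set
$$K=\max\Big(2\max_s f(\partial_s),\ \sum_s f(\partial_s)\Big),\qquad L(\alpha)=\max\big(f(\partial_i)+f(\partial_j),\ f(\partial_l)+f(\partial_m)\big).$$
On $\Sigma_{1,1}$ set $K=f(\partial\Sigma)$ and $L(\alpha)=-\infty$. In both cases put
$$M(\alpha)=\max\big(2f(\alpha),\ f(\alpha)+L(\alpha)\big).$$

**Theorem 2** (Luo [Lu1]). *Let $\Sigma$ have level one and let $f:\mathcal S(\Sigma)\to\mathbf R_{\ge0}$.*

*(a) The function $f$ is geometric if and only if, for all distinct triangles $(\alpha,\beta,\gamma)$ and $(\alpha,\beta,\gamma')$,*
$$f(\alpha)+f(\beta)+f(\gamma)=\max\big(M(\alpha),M(\beta),M(\gamma),K\big),\tag{1}$$
$$f(\gamma)+f(\gamma')=\max\big(M(\alpha),M(\beta),K\big).\tag{2}$$

*(b) It equals $I_\delta$ for a curve system $\delta$ if and only if, in addition, it is integer valued and has even sum over the three boundary loops of each incompressible three-holed sphere.*

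Luo's proof has three long parts (we refer to the arXiv version of [Lu1]). We replace them as follows.

- In his §§3–4, solutions of the equations are realized case by case on ideal triangulations. We show that, given its values on the boundary and on one suitable loop, a solution is determined by one real number. Twisting produces every value of that number.
- In his §5, the problem is reduced to level two by surgeries on loops, sorted by their patterns of intersection signs. We use elementary moves of pants decompositions. This kind of reduction is standard for the Teichmüller tower ([HT], [HLS]; see also [Lu2, §5]), and we claim no novelty for it.
- In his §§5–6, the two surfaces of level two need further inductions and separate estimates. We follow one orbit of loops, and one lemma on convex sequences handles both surfaces.

We keep several ideas from [Lu1]. These are the degeneration of trace identities, gluing by Dehn–Thurston coordinates, and twisting far along two disjoint loops to simplify the maxima. Equation (3) and the eventual linearity in Lemma 3.2 are his Corollaries 4.1 and 4.2, and are proved again here. Our configuration on the five-holed sphere occurs in the proof of his Lemma 6.3.

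Martínez-Granado and Thurston [MT] have characterized measured laminations on closed surfaces by smoothing identities. Their functions are defined on all closed curves, whereas Theorem 1 assumes data on simple loops only. We do not use their work.

Beyond elementary surface topology, we quote four classical results, each stated where it is needed. They are Dehn–Thurston coordinates, Thurston's approximation of laminations by hyperbolic metrics, the Fricke trace identities, and the connectivity of the curve graph. No result of [Lu1] is assumed.

In §2 we construct the candidate laminations. Theorem 2 is proved in §3. The candidates are compared in §§4–5, and Theorem 1 follows in §6.

## §2. Pants Decompositions and Coordinates

We use the same letter for a loop and its class. Restriction of a function to a subsurface $W$ means composition with $\mathcal S(W)\to\mathcal S(\Sigma)$.

### 2.1. The modular configuration

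We recall the standard description of loops on a surface of level one ([De], [FM]). The neighbour relation makes $\mathcal S'$ the Farey graph. Each edge lies in two triangles, and any two triangles are joined by a chain of triangles in which consecutive ones share an edge.

The neighbours of $\alpha$ form a sequence $(\beta_n)_{n\in\mathbf Z}$ such that each $(\alpha,\beta_n,\beta_{n+1})$ is a triangle. We call it the *fan* of $\alpha$; it may be indexed in either direction. A Dehn twist about $\alpha$ shifts the index by $\pm k$.

On $\Sigma_{0,4}$ we also use the following.

- A half twist about $\alpha$, exchanging the two holes on one side, shifts the index by $\pm1$.
- The vertices of a triangle give the three different pairings of the boundary components. Loops that give different pairings and meet in two points are neighbours.
- The orientation preserving homeomorphisms that preserve a given boundary component act transitively on ordered pairs of neighbours.

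### 2.2. Dehn–Thurston coordinates

A *pants decomposition* $P$ is a maximal set of disjoint classes in $\mathcal S'(\Sigma)$. After standard arcs are fixed in each pair of pants, a geometric function $h$ has a twist coordinate $t_a(h)$ at each $a\in P$. Let $Q$ be the half plane $\mathbf R_{\ge0}\times\mathbf R$ with $(0,t)$ identified with $(0,-t)$. We use the Dehn–Thurston theorem in the following form ([FLP], [PH]; see [Ha] for leaves ending on the boundary).

**(D1)** The values of $h$ on the boundary components and the pairs $(h(a),t_a(h))$ define a homeomorphism from the space of geometric functions, with pointwise convergence, onto $\mathbf R_{\ge0}^r\times Q^P$.

**(D2)** Let $W$ be a component of $\Sigma$ cut along some loops of $P$. Then $h|_W$ is geometric, and its coordinates are the corresponding coordinates of $h$.

**(D3)** A Dehn twist about $a\in P$, in the appropriate direction, adds $h(a)$ to $t_a$ and changes no other coordinate. The functions $I_\delta$ are those with integer coordinates and even sum around each pair of pants of $P$.

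By (D2), geometric functions are locally geometric.

### 2.3. A gluing lemma

For $a\in P$, cut $\Sigma$ along $P\setminus\{a\}$. The component containing $a$ has level one, and we call it the *piece* of $a$ in $P$. An *elementary move* replaces one loop of $P$ by a neighbour of that loop in its piece.

**Lemma 2.1.** *Let $f\ge0$ be locally geometric. For each $P$ there is a unique geometric function $f_P$ that agrees with $f$ on $\partial\Sigma$ and on all loops in the pieces of $P$.*

*Proof.* The restriction of $f$ to the piece of $a$ is geometric, so it has a coordinate $(f(a),t_a)\in Q$. By (D1) and (D2), a geometric function has the required property exactly when its coordinates are these pairs together with the boundary values of $f$. By (D1) there is exactly one such function. $\square$

## §3. The One-holed Torus and the Four-holed Sphere

In this section $\Sigma$ has level one.

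**Lemma 3.1.** *A geometric function $f$ satisfies (1) and (2). With the same notation, it also satisfies*
$$f(\alpha)+f(\beta)=\max\big(f(\gamma),f(\gamma'),L(\gamma)\big).\tag{3}$$

*Proof.* By (D1) and (D2), $f$ extends to a geometric function on the double of $\Sigma$. On a closed surface, every geometric function is a pointwise limit of functions $\epsilon_nl_n$, where $l_n$ is the length function of a hyperbolic metric and $\epsilon_n\to0^+$ (Thurston; see [FLP, Exposé 8]). Put $z_\alpha=2\cosh(l_n(\alpha)/2)$. Then $2\epsilon_n\log z_\alpha\to f(\alpha)$.

For a hyperbolic metric with geodesic boundary on $\Sigma$, the Fricke identities [Go] read
$$z_\alpha z_\beta=z_\gamma+z_{\gamma'}+\lambda_\gamma,\qquad z_\gamma z_{\gamma'}=\mu_\alpha+\mu_\beta+\kappa,$$
where $\mu_\alpha=z_\alpha^2+\lambda_\alpha z_\alpha$. On $\Sigma_{1,1}$ we have $\lambda_\alpha=0$ and $\kappa=z_{\partial\Sigma}-2$. On $\Sigma_{0,4}$, with indices as in the definition of $L$,
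$$\lambda_\alpha=z_{\partial_i}z_{\partial_j}+z_{\partial_l}z_{\partial_m},\qquad \kappa=\sum_s z_{\partial_s}^2+\prod_s z_{\partial_s}-4.$$
Multiplying the first identity by $z_\gamma$ and using the second gives
$$z_\alpha z_\beta z_\gamma=\mu_\alpha+\mu_\beta+\mu_\gamma+\kappa.$$

Apply $2\epsilon_n\log$ to these three identities. In the limit, products become sums and sums of positive terms become maxima. The constants $-2$ and $-4$ have no effect, since $z_\alpha^2+z_\beta^2\ge8$. We obtain (3), (2) and (1), in that order. $\square$

By a *solution* we mean a nonnegative function satisfying (1) and (2).

**Lemma 3.2.** *(a) Two solutions that agree on $\partial\Sigma$ and on one triangle are equal.*

*(b) Let $f$ be a solution and let $(\beta_n)$ be the fan of $\alpha$. Put $x=f(\alpha)$ and $d_n=f(\beta_{n+1})-f(\beta_n)$. Then $d_j=x$ for all large $j$. Moreover, if $d_{n-1}>-x$, then $d_j=x$ for all $j>n$.*

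*Proof.* (a) Equation (2) carries the agreement from a triangle to each adjacent triangle.

(b) Write $y_n=f(\beta_n)$. By (2),
$$y_{n-1}+y_{n+1}=\max\big(M(\alpha),M(\beta_n),K\big)\ge2y_n,$$
so $d_n$ is nondecreasing. Using this equality for $n$ and $n+1$, equation (1) becomes
$$x+y_n+y_{n+1}=\max(y_{n-1}+y_{n+1},\ y_n+y_{n+2}).$$
In other words,
$$x=\max(-d_{n-1},\ d_{n+1})\qquad\text{for all } n.$$
Hence $|d_j|\le x$ for all $j$, which settles the case $x=0$. If $d_{n-1}>-x$, then $d_{n+1}=x$, and monotonicity gives $d_j=x$ for all $j>n$. When $x>0$ such an $n$ exists, since otherwise $y_n$ would eventually be negative. $\square$

*Proof of Theorem 2.* (a) Necessity is Lemma 3.1. Conversely, let $f$ be a solution. If $f$ vanishes on $\mathcal S'$, then (1) gives $K=0$, so $f=0$. Otherwise choose $\alpha\in\mathcal S'$ with $x=f(\alpha)>0$, and let $(\beta_n)$ be its fan.

Let $\mathcal F$ be the set of solutions that agree with $f$ on $\alpha$ and $\partial\Sigma$. By Lemma 3.2(b) we may define $\tau:\mathcal F\to\mathbf R$ by
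$$\tau(h)=h(\beta_j)-jx\qquad(j\text{ large}).$$
This map is injective by Lemma 3.2(a). It is continuous, because on the open set where $d_{n-1}>-x$ we may take $j=n+1$, and these open sets cover $\mathcal F$.

For $t\in\mathbf R$, let $h_t\in\mathcal F$ be the geometric function with twist coordinate $t$ at $\alpha$. A Dehn twist about $\alpha$ changes $t$ by $x$ and shifts the fan by $\pm k$. Therefore, with a fixed sign,
$$\tau(h_{t+x})=\tau(h_t)\pm kx.\tag{4}$$
The continuous function $t\mapsto\tau(h_t)$ is thus unbounded above and below, so it takes the value $\tau(f)$. By injectivity, $f=h_t$ for some $t$.

(b) The conditions are necessary because each arc has two ends. Suppose that $f\ne0$ satisfies them, and keep the notation above. By (D3), each $h_t$ with $t\in\mathbf Z$ comes from a curve system. For these $t$ we have $h_t(\beta_j)\equiv f(\beta_j)\pmod k$, by integrality if $k=1$ and by the parity condition if $k=2$.

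So $t\mapsto\tau(h_t)$ is an injection $\mathbf Z\to\tau(f)+k\mathbf Z$. By (4) it maps each orbit of translation by $x$ onto an orbit of translation by $kx$. There are $x$ orbits on each side, so the map is onto. Hence $f=h_t$ for an integer $t$. $\square$

## §4. Reduction to Level Two

**Lemma 4.1** (Hatcher–Thurston [HT]). *Any two pants decompositions are joined by elementary moves.*

*Proof.* We include the usual induction on the level. Level zero is trivial, and level one is the connectivity of the Farey graph. In higher level, two decompositions that share a loop are joined by moves, by induction applied to the components of the complement of that loop. Also the curve graph is connected: any two elements of $\mathcal S'$ are joined by a sequence in $\mathcal S'$ whose consecutive terms are disjoint [FM, Theorem 4.3]. Since two disjoint loops belong to a common decomposition, the lemma follows. $\square$

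**Proposition 4.2.** *Suppose that on surfaces of level two, $f_P$ is unchanged by elementary moves for every locally geometric $f$. Then on every surface $f_P$ is independent of $P$.*

*Proof.* By Lemma 4.1 it suffices to consider a move from $P$ to $P'$, replacing $b$ by $b'$. By the uniqueness in Lemma 2.1, we must show that $f_P=f$ on every piece of $P'$. The piece of $b'$ is the old piece of $b$, so consider $a\in P\setminus\{b\}$.

Cut $\Sigma$ along $P\setminus\{a,b\}$. If $a$ and $b$ lie in different components, the move does not change the piece of $a$. Otherwise they lie in one component $W$, of level two. Uniqueness and the hypothesis give
$$f_P|_W=(f|_W)_{\{a,b\}}=(f|_W)_{\{a,b'\}}.$$
The last function agrees with $f$ on the piece of $a$ in $P'$. $\square$

## §5. The Five-holed Sphere and the Two-holed Torus

**Proposition 5.1.** *Let $f$ be locally geometric on $\Sigma=\Sigma_{0,5}$ or $\Sigma_{1,2}$. If $\{a,b\}$ and $\{a,b'\}$ differ by an elementary move, then $f_{\{a,b\}}=f_{\{a,b'\}}$.*

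A sequence is *convex* if its successive differences are nondecreasing. Such a sequence is eventually either constant or strictly monotone.

**Lemma 5.2.** *Let $G:\mathbf R^3\to\mathbf R$ be nondecreasing in each variable. Suppose that, for some $e>0$, adding any $t$ to all three variables adds $et$ to $G$. Fix $u,v\in\mathbf R$. Then any two convex sequences that satisfy*
$$G(C_{n-1},C_n,C_{n+1})=u+vn\qquad\text{for large } n$$
*are equal for large $n$.*

*Proof.* The sequence $E_n=C_n-vn/e$ is convex, and for large $n$
$$G(E_{n-1}-v/e,\ E_n,\ E_{n+1}+v/e)=u.$$
If $E_n$ were eventually strictly monotone, replacing $n$ by $n+1$ would move all three arguments strictly in one direction, and so would change the value of $G$. Hence $E_n$ is eventually a constant $E$. This constant is determined by $eE+G(-v/e,0,v/e)=u$. $\square$

*Proof of Proposition 5.1.* Put $h=f_{\{a,b\}}$. It agrees with $f$ on every loop disjoint from $a$ or from $b$. We must show that it agrees with $f$ on the piece $Y$ of $a$ in $\{a,b'\}$. It already does so on $a$ and on $\partial Y$. By Lemma 3.2(a), it is enough to prove
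$$f(c)=h(c)\quad\text{for every neighbour } c \text{ of } a \text{ in } Y.\tag{5}$$

In Steps 1–3 we assume that either $\Sigma=\Sigma_{0,5}$, or $\Sigma=\Sigma_{1,2}$ and $b'$ is separating. Step 4 deduces the other cases.

**Step 1. The configuration.** On each surface the quadruple $(a,b,b',c)$ is unique up to homeomorphism. Indeed, $a$ is unique up to homeomorphism, being nonseparating in the torus case. Cutting along $a$ gives a four-holed sphere, in which §2.1 lets us normalize $(b,b')$ while preserving one copy of $a$. On the torus the other copy is then also preserved, since $b'$ pairs the two copies. Finally, half twists about $a$ on the sphere, or Dehn twists about $a$ on the torus, fix $a,b,b'$ and act transitively on the choices of $c$.

We may therefore work in the models below. Each comes with a neighbour $a'$ of $a$ disjoint from $b$, and with a homeomorphism $\phi$. Let $V$ be the four-holed sphere obtained by cutting along $c$, discarding the pair of pants in the sphere case.

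*The sphere.* Place the holes $1,\dots,5$ in order on the equator. An arc between two holes determines the loop that surrounds the arc and both holes. Using equatorial arcs, take
$$a=[12],\quad a'=[23],\quad b'=[34],\quad b=[45],\quad c=[51].$$
Let $\phi$ be the product of the half twists about $a$ and $b$ that move $1$ to $2$ and $5$ to $4$ through the northern hemisphere. Then $\phi(c)$ is given by the northern arc from $2$ to $4$, and $\phi^{-1}(c)$ by the southern arc. Thus:

> **(S)** In $V$, the loops $a',b'$ are neighbours, and their two common neighbours are $\phi^{\pm1}(c)$. The loops $\phi^{\pm1}(c)$ separate the holes $2,4$ from the hole $3$ and $c$.

*The torus.* Take $\mathbf R^2/\mathbf Z^2$, with coordinates $(\xi,\eta)$ and small holes at $(\frac12,0)$ and $(\frac12,\frac12)$. Put
$$a=\{\eta=\tfrac14\},\qquad b=\{\eta=\tfrac34\},\qquad c=\{\xi=0\}.$$
The circle $\xi=\frac12$ gives two arcs between the holes. Let $a'$ be the loop determined by the arc that crosses $a$, and $b'$ the loop determined by the other arc.

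Let $\phi(\xi,\eta)=(\xi+\theta(\eta),\eta)$, where $\theta$ rises from $0$ to $1$ in a thin band about $a$, falls back to $0$ in a thin band about $b$, and is locally constant elsewhere. This is a product of opposite Dehn twists about $a$ and $b$.

In $V=\{0\le\xi\le1\}$, the loops $\phi^{\pm1}(c)$ are the graphs $\xi=\theta(\eta)$ and $\xi=1-\theta(\eta)$, pushed slightly off the boundary. They cross twice and pair the boundary components differently. Each crosses both arcs once, and so meets each of $a',b'$ twice. Also $a'\ne b'$, since only $a'$ meets $a$. Thus:

> **(T)** In $V$, the loops $\phi^{\pm1}(c)$ are neighbours, and their two common neighbours are $a',b'$. The loops $a',b'$ separate the two holes from the two copies of $c$.

**Step 2. Two equations along the orbit of $c$.** Set
$$C_n=f(\phi^nc),\qquad C_n^*=\max(C_{n-1},C_{n+1}),\qquad A_n=f(\phi^na'),\qquad B_n=f(\phi^nb').$$
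The loops $\phi^na'$ are disjoint from $b$, and they advance through the fan of $a$ in steps of constant size. The same holds for $\phi^nb'$ with $a$ and $b$ exchanged. Hence $A_n$ and $B_n$ are unchanged when $f$ is replaced by $h$. By Lemma 3.2(b), there are $u,v$ with
$$A_n+B_n=u+vn\qquad\text{for large }n.\tag{6}$$

We now apply (2) and (3) in the four-holed sphere $\phi^n(V)$.

On the sphere, let $p$ be the value of $f$ on the hole $3$. Let $q_n$ be the sum of its values on the holes $\phi^n(2)$ and $\phi^n(4)$. By (S),
$$C_{n-1}+C_{n+1}=\max\big(M(\phi^na'),M(\phi^nb'),K\big)\ \ge\ \max(2C_n,\ C_n+q_n),\tag{7S}$$
$$A_n+B_n=\max(C_n^*,\ C_n+p,\ q_n).\tag{8S}$$
Here $M$ and $K$ are computed in $\phi^n(V)$. They involve only $A_n$, $B_n$, $C_n$ and the values of $f$ on $\partial\Sigma$.

On the torus, let $p\ge q$ be the values of $f$ on the two holes. By (T),
$$C_{n-1}+C_{n+1}=\max(A_n,\ B_n,\ 2C_n,\ p+q),\tag{7T}$$
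$$A_n+B_n=\max(2C_n^*,\ C_n^*+C_n+p,\ 2C_n+p+q,\ 2p).\tag{8T}$$

**Step 3. The equations determine the sequence.** In both cases (7) shows that $C_n$ is convex, and hence eventually monotone. For large $n$ we then have $C_n\ge\min(C_{n-1},C_{n+1})$, that is,
$$C_n^*+C_n\ge C_{n-1}+C_{n+1}.$$
By (7) this gives $C_n^*\ge q_n$ on the sphere and $C_n^*+C_n\ge p$ on the torus. So for large $n$ the last entry of the maximum in (8) can be deleted.

What remains of that maximum is a function $G(C_{n-1},C_n,C_{n+1})$ as in Lemma 5.2, with $e=1$ on the sphere and $e=2$ on the torus.

All of this applies equally to $h$, with the same $A_n$, $B_n$ and boundary values. By (6) and Lemma 5.2, $f(\phi^nc)=h(\phi^nc)$ for all large $n$. Equation (7) expresses $C_{n-1}$ in terms of $C_n$ and $C_{n+1}$, by the same formula for $f$ and for $h$. Descending induction gives the equality for all $n$. The case $n=0$ is (5).

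**Step 4. The other moves on $\Sigma_{1,2}$.** Suppose first that $a$ is nonseparating. Complete $b,b'$ to a triangle in the four-holed sphere obtained by cutting along $a$. Exactly one vertex $s$ of this triangle pairs the two copies of $a$, and it separates $\Sigma$. By the case already proved, $f_{\{a,b\}}$ and $f_{\{a,b'\}}$ both equal $f_{\{a,s\}}$. Since the Farey graph is connected, we also conclude that
$$f_P\ \text{ is the same for all } P \text{ containing a given nonseparating loop.}\tag{9}$$

Suppose finally that $a$ is separating. Then $b$ and $b'$ cross once in the one-holed torus $X$ bounded by $a$. A loop $c$ as in (5) meets $X$ in a single essential arc disjoint from $b'$. There is only one such arc up to isotopy, and it crosses $b$ once. So a regular neighbourhood of $b\cup c$ is a one-holed torus; let $s$ be its boundary. The loop $c$ lies in the piece of $b$ in $\{s,b\}$. Applying (9) to $b$, we obtain
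$$h(c)=f_{\{s,b\}}(c)=f(c).$$
This proves (5) in the last case. $\square$

## §6. Proof of Theorem 1

Geometric functions are locally geometric by (D2). Conversely, let $f\ge0$ be locally geometric. By Propositions 4.2 and 5.1, the geometric functions $f_P$ all equal one function $h$. Every $\alpha\in\mathcal S(\Sigma)$ is a boundary class or belongs to some pants decomposition $P$, so $h(\alpha)=f(\alpha)$ by Lemma 2.1. Hence $f=h$ is geometric. The assertion about $\Sigma_{1,1}$ and $\Sigma_{0,4}$ is Theorem 2(a). $\square$
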